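\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}\newcommand{\bd}{\mathbf d}\newcommand{\two}{\mathbf 2}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\dom}{dom}
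\DeclareMathOperator{\res}{res}\DeclareMathOperator{\vol}{vol}

\title{Residual secondary classes and semifinite spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a transversely oriented foliation of any codimension, we realise every residual secondary class, and in particular the Godbillon-Vey class, as the Chern character of a finitely summable semifinite spectral triple. The residue cocycle of the triple has a single component, which is a global form of the Connes-Moscovici cocycle of the class.
\end{abstract}

\section{Introduction}

The aim of this paper is to realise secondary characteristic classes of foliations as Chern characters of finitely summable semifinite spectral triples. MacDonald and Rennie \cite{MR} did this for the Godbillon-Vey class in codimension 1, and left higher codimensions open. We obtain the Godbillon-Vey class in all codimensions, and with it every \emph{residual} class.

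Let $(M,\cF)$ be a transversely oriented foliation of codimension $q$, with normal bundle $N$. Polynomials of degree greater than $q$ in the curvature of a Bott connection on $N$ vanish. The Chern forms $c_1,\dots,c_q$ and the transgressions $h_1,h_3,\dots$ of the odd ones therefore define a characteristic map $H^*(WO_q)\to H^*(M)$ \cite{Bott}. The monomials
\begin{equation}\label{monomials}
h_Ic_J=h_{i_1}\cdots h_{i_a}c_{j_1}\cdots c_{j_b},\qquad j_1+\dots+j_b=q,
\end{equation}
are always closed, and the classes they span are called residual \cite{HH}. Among them are the Godbillon-Vey class $h_1c_1^q$, the generalised Godbillon-Vey classes $h_1c_J$, and rigid classes such as $h_3c_3$ in codimension 3. For $q\leq2$ every class of positive degree in $H^*(WO_q)$ is residual.

Connes \cite{C86} showed that secondary classes give cyclic cocycles which pair with $C^*$-algebra $K$-theory. Connes and Moscovici \cite{CM98} organised such cocycles into a characteristic map, studied further in \cite{Go,Mos}. Its target is the cyclic cohomology of the \'etale holonomy groupoid, lifted to the bundle $Q$ of transverse metrics. The same algebra carries the hypoelliptic spectral triple of \cite{CM95}, whose Chern character Perrot and Rodsphon \cite{PR} expressed through characteristic classes of equivariant vector bundles. An ordinary spectral triple has integer indices, so it cannot account for continuously varying invariants like the Godbillon-Vey number.

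Semifinite spectral triples have real indices. In codimension 1, the main theorem of \cite{MR} provides such a triple over the algebra $\cA=\Gamma_c^\infty(Q\rtimes\cG;\Omega^{\frac12})$, where $\cG$ is the full holonomy groupoid. Its Chern character is a multiple of
\begin{equation}\label{codim1}
(a_0,a_1)\mapsto\tau(a_0\,\delta_1(a_1)),
\end{equation}
the global version of the Godbillon-Vey cocycle of \cite[Proposition 19]{CM05}. MacDonald \cite{Mac} later constructed a characteristic map for the full groupoid, with a cyclic cocycle again in codimension 1. The recent preprint \cite{AAS} of Antonini, Azzali and Skandalis also concerns the Godbillon-Vey invariant in $KK$-theory. We have not had access to its text, and we claim no priority for the existence of a $KK$-class attached to that invariant.

Here we attach to each residual cocycle $\varpi$ of degree $2q+\ell$ an explicit cyclic cocycle $\psi_\varpi$ on $\cA$, of degree
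\[
p=q+\tfrac12q(q+1)-\ell .
\]
Our main result, Theorem \ref{main}, is that up to a universal constant \emph{$\psi_\varpi$ is the whole residue cocycle of a smoothly summable semifinite spectral triple of spectral dimension $p$}. This is an equality of cochains. Neither compactness of $M$ nor Hausdorffness of $\cG$ is assumed.

The method differs from that of \cite{MR}. The derivations $Y^i_j$ and $\delta^i_{jk}$ of \cite{CM98} integrate to a trace-scaling action of a Lie group $L$. As in Connes' construction \cite{C80}, Lie algebra cycles then give cyclic cocycles, and the $\psi_\varpi$ are of this kind. We represent every such cycle by spin manifolds mapping to an arithmetic quotient of $L/SO(q)$, and use their Dirac operators. Because the trace is scaled, closed manifolds do not suffice, and we must allow one sheet to branch into $2^q$ sheets.

Several classical ideas enter. These are the geometric cycles of Baum and Douglas \cite{BD}, Atiyah's use of flat von Neumann bundles \cite{At}, and the detection of invariant forms on compact quotients such as those of \cite{Borel}. Our branched manifolds resemble Sullivan's $\Z/k$-manifolds, for whose index theory see \cite{Hi}. For actions of compact Lie groups, semifinite spectral triples were constructed by Wahl \cite{Wa}.

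Section 2 collects background. Section 3 defines the cocycles and the branched cycles that represent them, and Section 4 proves the index theorem. Section 5 shows that on a complete transversal $\psi_\varpi$ gives the image of $\varpi$ under the Connes-Moscovici map. Our method does not reach the non-residual classes, and we comment on this in Section 6.

\section{Background}

Throughout, $q\geq1$ and
\[
G=GL^+(q,\R),\qquad K=SO(q),\qquad S=G/K,\qquad n=\dim S=\tfrac12q(q+1).
\]
We fix an invariant volume form $\vol_S$, and give $G$ the Haar measure which pushes forward to it. The bundle of oriented frames $e:\R^q\to N_x$ is denoted $F$, and $Q=F/K$. The groupoid $\cG$ acts on $N$ by linear holonomy $u_*$, and hence on $F$ and $Q$.

\subsection{Residual classes}

A $G$-invariant form $h$ on $S$ is the same thing as a $K$-invariant alternating form on the symmetric matrices. Such forms are closed, since $S$ is a symmetric space. Each defines a $\cG$-invariant form along the fibres of $Q\to M$, also written $h$.

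Let $\vartheta$ and $R$ be the universal connection and curvature in the Weil algebra of $\mathfrak{gl}(q,\R)$, truncated above polynomial degree $q$ in $R$. Write $\vartheta_s$ for the symmetric part of $\vartheta$.

\begin{defn}
A \textbf{residual cocycle} of degree $2q+\ell$, $0\le\ell\le n$, is a real linear combination of elements $P(R)\wedge h(\vartheta_s)$, where $P$ is an invariant polynomial of degree $q$ on $\mathfrak{gl}(q,\R)$ and $h$ is an invariant $\ell$-form on $S$.
\end{defn}

These elements are $K$-basic. They are closed because $d(h(\vartheta_s))$ lies in the ideal generated by $R$. Modulo that ideal the transgression $h_i$ is a multiple of $\tr(\vartheta_s^{2i-1})$, so all the monomials \eqref{monomials} are residual cocycles. For even $q$, the form $h$ may also involve the Euler form of $S$.

\subsection{Convolution algebras and the trace}

Write elements of $F\rtimes\cG$ as pairs $(e,u)$ with $e\in F_{r(u)}$. Let $\cA_F=\Gamma_c^\infty(F\rtimes\cG;\Omega^{\frac12})$ be the span of the smooth leafwise half-densities with compact support in a chart. Its product is
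\[
(aa')(e,u)=\int_{v\in\cG^{r(u)}}a(e,v)\,a'(v^{-1}e,v^{-1}u).
\]
Pullback identifies $\cA=\Gamma_c^\infty(Q\rtimes\cG;\Omega^{\frac12})$ with a subalgebra of $K$-invariant elements.

Let $\theta$ be the solder form of $F$. The product of $\theta^1\wedge\dots\wedge\theta^q$ with Haar measure on the fibres is a $\cG$-invariant transverse volume $\nu$ on $F$. Pullback under right translation by $g\in G$ multiplies $\nu$ by $(\det g)^{-1}$. As for any invariant transverse measure \cite{C82}, the regular representation generates a von Neumann algebra $\cM$ with a faithful normal semifinite trace $\tau$. Continuous half-densities $a,a'$ with compact support in charts lie in $\cM\cap\cL^2(\cM,\tau)$, and $\tau(aa')=\int_F(aa')|_F\,\nu$.

Let $\cI=\cM\cap\cL^1(\cM,\tau)$, a Banach algebra with the norm $\|\cdot\|+\|\cdot\|_1$.

\begin{lemma}\label{traceclass}
Each $a\in\cA_F$ defines an element of $\cI$, and $\tau(a)=\int_Fa|_F\,\nu$. On elements supported in a fixed compact subset of a chart, the norm of $\cI$ is dominated by a $C^j$-norm for some $j$.
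\end{lemma}

\begin{proof}
In a standard chart, $a$ is a kernel $a(x,x',y)$ with $x,x'$ in plaques and $y$ transverse. Cutting off a fundamental solution of a high power of the Euclidean Laplacian $\Delta$ in $x$ gives $\delta_0=\Delta^jf_1+f_2$, where $f_1,f_2$ are continuous with small support. Put $k_i(x,x'',y)=f_i(x-x'')\rho(x'',y)$, where the cutoff $\rho$ equals 1 near the range of the given compact set. Then $a=k_1(\Delta^ja)+k_2a$. This gives the formula for $\tau(a)$, and H\"older's inequality bounds $\|a\|_1$. The operator norm is bounded by a multiple of the supremum norm.
\end{proof}

\subsection{Semifinite spectral triples and the residue cocycle}\label{bg}

Let $(\cA,\cH,\cD)$ be a semifinite spectral triple relative to $(\cN,\Tr_\tau)$. Denote its grading by $\varepsilon$, with $\varepsilon=1$ in the odd case. Put $\br\cD=(1+\cD^2)^{1/2}$, $T^{(0)}=T$ and $T^{(k+1)}=[\cD^2,T^{(k)}]$. The spectral dimension $p$ is the infimum of those $s$ for which all $a\br\cD^{-s}$ are trace class. For us, $p$ will be a positive integer of the same parity as the triple.

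By \cite[Proposition 2.21]{CGRS}, the triple is smoothly summable provided that
\begin{equation}\label{criterion}
\br\cD^{-k-s/2}\,T^{(k)}\,\br\cD^{-s/2}\in\cL^1(\cN,\Tr_\tau)
\qquad(T\in\cA\cup[\cD,\cA],\ k\geq0,\ s>p).
\end{equation}
It has isolated spectral dimension if the functions
\begin{equation}\label{zeta}
\zeta_k(s)=\Tr_\tau\big(\varepsilon a_0[\cD,a_1]^{(k_1)}\cdots[\cD,a_j]^{(k_j)}\br\cD^{-2|k|-j-2s}\big)
\end{equation}
continue analytically to a punctured neighbourhood of $0$. The residue cocycle $(\phi_j)$ of \cite[Definition 3.2]{CGRS} is then defined for $j\le p$ with $j\equiv p \pmod 2$. For $j\geq1$, the number $\phi_j(a_0,\dots,a_j)$ is a linear combination, with universal coefficients, of the residues $\res_{s=0}s^l\zeta_k(s)$ with $l\geq0$ and $|k|+j\leq p$. In the even case, $\phi_0(a)=\res_{s=0}s^{-1}\Tr_\tau(\varepsilon a\br\cD^{-2s})$. The local index formula \cite[Chapter 3]{CGRS} says that this cocycle represents the Chern character and computes the index pairing.

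We will use the following computation \cite[Remark II.1]{CM95}, \cite[Theorems 4.1 and 5.1]{Po}. For the version with $1+\cD^2$ in place of $\cD^2$, see also \cite[Chapter 4]{CGRS}.

\begin{thm}\label{dirac}
With the standard sign conventions for spinors, there are nonzero constants $\kappa_j$, with $\kappa_0=1$, such that the residue cocycle of the Dirac operator on any closed Riemannian spin manifold $Y$ is
\[
\phi_j(f_0,\dots,f_j)=\kappa_j\int_Y\hat A(Y)\wedge f_0\,df_1\wedge\dots\wedge df_j .
\]
Here $\hat A(Y)=1-p_1/24+\cdots$ is the real Chern-Weil form of the metric.
\end{thm}

A spin manifold of dimension 0 is a finite set of signed points. Its Dirac operator is zero, and the formula holds trivially.

\section{Construction of the cycles}

\subsection{The cocycle of a residual class}

Put $U=(\R^q)^*\otimes\mathfrak{gl}(q,\R)$ and $\cU=F\times_GU=N^*\otimes\End N$. Fix a Bott connection $\nabla$ on $N$. In foliated coordinates with transverse part $z$, it has the form $d+\sum_k\Gamma_k\,dz^k$. Its restriction to any transversal through a point $x$ therefore has the Christoffel symbols $\Gamma_k(x)$ at $x$.

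For $u\in\cG$, transport $\nabla$ from a transversal through $s(u)$ to a transversal through $r(u)$ by the holonomy germ of $u$, and set
\[
b(u)=(u_*\nabla-\nabla)_{r(u)}\in\cU_{r(u)}.
\]
This does not depend on the transversals, is smooth in $u$, and satisfies
\begin{equation}\label{cocycle}
b(uv)=b(u)+u_*b(v).
\end{equation}

Let $V^*Q$ be the vertical cotangent bundle of $Q$. The half-densities on $Q\rtimes\cG$ with values in the equivariant bundle of algebras $\Lambda^*(\cU\oplus V^*Q)$ form a graded algebra under convolution. For $a\in\cA$, define an element of degree 1 by
\[
\bd a=b\,a+d_Va ,
\]
where $ba$ is the pointwise product and $d_V$ differentiates along the fibres of $Q\to M$.

After polarisation, an invariant polynomial $P$ of degree $q$ gives a $G$-equivariant map
\[
P:\Lambda^qU\to\Lambda^q(\R^q)^*,\qquad
(\xi_1\otimes A_1)\wedge\dots\wedge(\xi_q\otimes A_q)\mapsto P(A_1,\dots,A_q)\,\xi_1\wedge\dots\wedge\xi_q .
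\]
We extend it by zero to the other exterior powers. It induces a map $\Lambda^*(\cU\oplus V^*Q)\to\Lambda^qN^*\otimes\Lambda^*V^*Q$.

\begin{defn}
For $\varpi=P(R)\wedge h(\vartheta_s)$ of degree $2q+\ell$, put $p=q+n-\ell$ and
\begin{equation}\label{psi}
\psi_\varpi(a_0,\dots,a_p)=\int_QP\big((a_0\,\bd a_1\cdots\bd a_p)|_Q\big)\wedge h .
\end{equation}
For other residual cocycles, $\psi_\varpi$ is defined by linearity.
\end{defn}

The integrand is a leafwise density with values in $\Lambda^qN^*\otimes\Lambda^nV^*Q$, and so is a density on $Q$. For $q=1$ and $\varpi=h_1c_1$ we recover \eqref{codim1} up to normalisation, since $\delta_1$ is multiplication by $b$ read in the tautological frame.

\begin{rmk}\normalfont
The Vey Kasparov module of \cite{MR} is built from the $N^*$-valued cocycle $\tr b$. The evident generalisation of \eqref{codim1} wedges together $q$ copies of $\tr b$ and integrates over $Q$. This is \eqref{psi} with $P=\tr^q$ and $h=\vol_S$. It belongs to a class of degree $2q+n$, which is the degree of the Godbillon-Vey class only when $q=1$. The Godbillon-Vey cocycle involves $n-1$ vertical derivatives as well.
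\end{rmk}

\subsection{A group of automorphisms}

We need a representation of $G$ which contains $U^*$ and has a convenient integral structure. Take
\[
W=M_q(\R)\otimes M_q(\R),\qquad g(x\otimes y)=gx\otimes gyg^{-1}.
\]
Splitting $x$ into columns gives $W^*\cong U^{\oplus q}$. We regard $U$ as the first summand, and extend $P$ to $\Lambda^*W^*$ by the equivariant projection onto that summand. Put
\[
L=W\rtimes G,\qquad \chi(w,g)=\det g,\qquad E=L/K=W\times S .
\]

By \eqref{cocycle}, the formula $\beta(e,u)=e^{-1}b(u)$ defines a homomorphism $\beta:F\rtimes\cG\to U$, and $\beta(eg,u)=g^{-1}\beta(e,u)$. Hence
\[
(\alpha_{(w,g)}a)(e,u)=\exp\big(i\br{w,\beta(e,u)}\big)\,a(eg,u)
\]
defines an action of $L$ on $\cA_F$ by $*$-automorphisms. Since $\beta$ vanishes on units, the scaling property of $\nu$ gives
\begin{equation}\label{scaling}
\tau\circ\alpha_l=\chi(l)\,\tau,\qquad l\in L .
\end{equation}
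Thus $\chi(l)^{-1/2}\alpha_l$ is unitary on $\cL^2(\cM,\tau)$, and $\alpha_l$ extends to an automorphism of $\cM$ satisfying \eqref{scaling}. By Lemma \ref{traceclass}, each $a\in\cA$ defines a smooth equivariant function
\[
\hat a:E\to\cI,\qquad \hat a(lK)=\alpha_l(a).
\]

Let $\Omega^*_\chi$ be the complex of real forms $\omega$ on $E$ with $l^*\omega=\chi(l)\omega$ for all $l\in L$. It is finite dimensional because $L$ acts transitively. An \emph{algebraic $j$-cycle} is a real linear functional $z$ on $\Omega_\chi^j$ which vanishes on $d\Omega_\chi^{j-1}$. We extend $z$ complex linearly, and by zero to forms of other degrees. By \eqref{scaling}, the form $\tau(\hat a_0\,d\hat a_1\cdots d\hat a_j)$ lies in $\Omega^j_\chi\otimes\mathbb C$, so we may define
\[
\psi_z(a_0,\dots,a_j)=z\big(\tau(\hat a_0\,d\hat a_1\cdots d\hat a_j)\big).
\]
This is a cyclic cocycle, since $z\circ\tau$ is a closed graded trace on the equivariant $\cI$-valued forms on $E$.

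\begin{prop}\label{algebraic}
For every residual cocycle $\varpi$ there is an algebraic $p$-cycle $z$ with $\psi_z=i^q\psi_\varpi$. In particular, $\psi_\varpi$ is a cyclic cocycle.
\end{prop}

\begin{proof}
We may take $\varpi=P(R)\wedge h(\vartheta_s)$. A form $\omega\in\Omega^*_\chi$ is invariant under translations, so it lies in $\Lambda^*W^*\otimes\Omega^*(S)$. Applying $P$, and identifying $\Lambda^q(\R^q)^*$ with $\R$, gives a form $P(\omega)$ on $S$.

Equivariance of $P$ says that $P(g^*\omega)=\det g\cdot g^*P(\omega)$. Since $g^*\omega=\det g\cdot\omega$, the form $P(\omega)$ is invariant, and therefore closed. So $P(d\omega)=(-1)^qdP(\omega)=0$, and the equation
\[
P(\omega)\wedge h=z(\omega)\vol_S,\qquad\omega\in\Omega^p_\chi,
\]
defines an algebraic $p$-cycle.

A tangent vector at the base point of $E$ is a pair $(w,X)$, with $w\in W$ and $X$ a symmetric matrix. We have
\[
d\hat a(w,X)(e,u)=i\br{w,\beta(e,u)}\,a(e,u)+\frac d{dt}\Big|_{t=0}a(e\exp(tX),u).
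\]
The frame $e$ trivialises $\cU\oplus V^*Q$, and the action of $\cG$ is trivial in this trivialisation. The right hand side is $iba+d_Va$ in that trivialisation. The map $P$ retains only the terms with exactly $q$ factors of $b$. The formula for $\tau$ in Lemma \ref{traceclass} now gives $\psi_z=i^q\psi_\varpi$.
\end{proof}

\subsection{Branched cycles}

Choose a central division algebra of degree $q$ over $\Q$ which splits over $\R$, and an order $\mathcal O\subset M_q(\R)$ in it. The elements of $\mathcal O$ of determinant 1 form a cocompact lattice in $SL(q,\R)$ \cite[Section 6.8]{WM}. Let $\Lambda_0$ be a torsion-free subgroup of finite index. It preserves the lattice $W_\Z=\mathcal O\otimes_\Z\mathcal O$ in $W$. Hence
\[
\Lambda=W_\Z\rtimes\Lambda_0
\]
is a torsion-free cocompact lattice in $L_0=\ker\chi$.

The function $t=\log\chi$ splits $E$ as $E_0\times\R$, where $E_0=L_0/K$. Accordingly
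\[
X:=\Lambda\backslash E=X_0\times\R,
\]
where $X_0=\Lambda\backslash E_0$ is a closed manifold. It is a bundle of tori $W/W_\Z$ over $\Lambda_0\backslash SL(q,\R)/K$.

The element $\two=(0,2I)\in L$ satisfies $\two(w,g)\two^{-1}=(2w,g)$, so it conjugates $\Lambda$ into itself. It therefore induces a map
\[
\mu:X\to X,\qquad\mu(x,t)=(\mu_0(x),\,t+q\log2),
\]
where $\mu_0$ is multiplication by 2 on each torus. Forms $\omega\in\Omega^*_\chi$ descend to $X$, and satisfy $\mu^*\omega=2^q\omega$.

\begin{defn}\label{branched}
A \textbf{branched $m$-cycle} is a compact Riemannian spin $m$-manifold $\Sigma$ with a smooth map $f:\Sigma\to X$, having the following structure near its boundary. There are a closed Riemannian spin manifold $\Sigma_0$, possibly empty, and a smooth map $f_0:\Sigma_0\to X$. A neighbourhood of $\partial\Sigma$ is identified, as a Riemannian spin manifold, with the disjoint union of
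\begin{enumerate}
\item one copy of $(-1,0]\times\Sigma_0$, on which $f(\cdot,y)=\mu(f_0(y))$, and
\item $2^q$ copies of $[0,1)\times\Sigma_0$, on each of which $f(\cdot,y)=f_0(y)$.
\end{enumerate}
\end{defn}

For such a cycle and $\omega\in\Omega_\chi^*$, put
\[
z_\Sigma(\omega)=\int_\Sigma\hat A(\Sigma)\wedge f^*\omega .
\]
Stokes' theorem gives
\[
z_\Sigma(d\omega)=\int_{\Sigma_0}\hat A(\Sigma_0)\wedge f_0^*(\mu^*\omega-2^q\omega)=0 .
\]
So $z_\Sigma$ is a sum of algebraic cycles of degrees $m,m-4,\dots$, the first of which is $\omega\mapsto\int_\Sigma f^*\omega$. The next lemma shows that there are enough branched cycles.

\begin{lemma}\label{detect}
If $\omega\in\Omega^m_\chi$ and $\int_\Sigma f^*\omega=0$ for every branched $m$-cycle, then $\omega\in d\Omega_\chi^{m-1}$.
\end{lemma}

\begin{proof}
For $m=0$, evaluation at points gives $\omega=0$, so let $m\ge1$. Taking $\Sigma$ to be the boundary of a small $(m+1)$-ball in $X$ shows that $d\omega=0$. We are free to change $\omega$ by elements of $d\Omega_\chi^{m-1}$.

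\emph{Step 1: reduction to one weight.} Let $C_j$ be the complex of $L_0$-invariant forms on $E_0$ which have degree $j$ in $W^*$. A positive scalar $c\in G$ multiplies $C_j$ by $c^j$, translates $t$ by $q\log c$, and has $\chi(c)=c^q$. Hence
\[
\Omega^*_\chi=\bigoplus_j\exp\big((1-j/q)t\big)\,(C_j\oplus dt\wedge C_j).
\]
Both $d$ and contraction with $\partial_t$ preserve each summand. The Lie derivative along $\partial_t$ acts on the $j$th summand by $1-j/q$. By Cartan's formula the summands with $j\ne q$ are acyclic. We may therefore assume that
\[
\omega=\omega_1+dt\wedge\omega_2,\qquad\omega_1,\omega_2\in C_q\text{ closed}.
\]

Suppose that an element of $C_q$ equals $d\eta$ for some form $\eta$ on $X_0$. Lift $\eta$ to $E_0$, and average $l^*\eta$ over the invariant probability measure on $\Lambda\backslash L_0$. The result is an $L_0$-invariant primitive, whose component in $C_q$ is again a primitive. It thus suffices to prove that $\omega_1$ and $\omega_2$ are exact on $X_0$.

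\emph{Step 2: $\omega_1$ is exact.} By the Pontryagin-Thom construction and Serre's finiteness theorem, the natural map from framed bordism to homology,
\begin{equation}\label{serre}
\Omega_*^{\rm fr}(X_0)\otimes\Q\to H_*(X_0;\Q),
\end{equation}
is an isomorphism. A closed stably framed $m$-manifold mapping to $X_0\times\{0\}$ is a branched cycle with $\Sigma_0=\emptyset$. So all periods of $\omega_1$ vanish.

\emph{Step 3: $\omega_2$ is exact.} We first use the argument known for abelian schemes as Lieberman's trick. The map $\mu_0$ covers the identity of the base of the torus bundle, and acts by $2^j$ on the $j$th homology of the fibre. It therefore acts by $2^j$ on the term $E^\infty_{i,j}$ of the rational Serre spectral sequence. So $\prod_{j=0}^{m-1}(\mu_{0*}-2^j)=0$ on $H_{m-1}(X_0;\Q)$, and $\mu_{0*}$ is diagonalisable over $\Q$.

Suppose that $\omega_2$ is not exact. Then it pairs nontrivially with a rational eigenvector of $\mu_{0*}$. The eigenvalue must be $2^q$, because $\mu_0^*\omega_2=2^q\omega_2$. After multiplying this eigenvector by a positive integer, \eqref{serre} provides a closed stably framed manifold $f_0:\Sigma_0\to X_0$ with
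\[
\int_{\Sigma_0}f_0^*\omega_2\ne0,\qquad
[\Sigma_0,\mu_0f_0]=2^q[\Sigma_0,f_0]\quad\text{in }\Omega^{\rm fr}_{m-1}(X_0).
\]
Let $f':\Sigma\to X_0$ be a bordism realising this equality, with the map and metric of product form on the collars. Choose a smooth function $t':\Sigma\to\R$ which equals $q\log 2$ on the collar carrying $\mu_0f_0$ and vanishes on the other $2^q$ collars. Then $f=(f',t')$ makes $\Sigma$ a branched cycle. By Step 2 we may assume that $\omega_1=0$, and Stokes' theorem gives
\[
\int_\Sigma f^*\omega=\int_\Sigma d(t'\,f'^*\omega_2)=2^q\,q\log2\int_{\Sigma_0}f_0^*\omega_2\neq0 .
\]
This contradicts the hypothesis.
\end{proof}

\begin{prop}\label{geometric}
Every algebraic $m$-cycle is, as a functional on all of $\Omega^*_\chi$, a finite sum $\sum_ac_az_{\Sigma_a}$. Here $c_a>0$, and the $\Sigma_a$ are branched cycles with dimensions in $\{m,m-4,m-8,\dots\}$.
\end{prop}

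\begin{proof}
The space $\Omega^m_\chi$ is finite dimensional. By Lemma \ref{detect}, an algebraic $m$-cycle $z$ vanishes on the common kernel of the functionals $\int_\Sigma f^*$, so it is a finite real combination of them. Subtracting the same combination of the $z_\Sigma$ from $z$ leaves a sum of algebraic cycles of degrees $m-4,m-8,\dots$, to which we apply induction. Negative coefficients are removed by reversing orientations.
\end{proof}

\section{The index theorem}

\subsection{Enlarging the von Neumann algebra}

To define a Dirac operator across the branching, we must identify $2^q$ copies of a representation of $\cM$ with its twist by $\alpha_\two$. Equation \eqref{scaling} makes this compatible with the trace.

\begin{lemma}\label{cuntz}
There is a unital trace-preserving inclusion of $(\cM,\tau)$ in a semifinite von Neumann algebra $(\cR,\tau)$ which contains a unitary representation $v$ of $\Lambda$ and isometries $\sigma_j$, $0\le j<2^q$, such that for $y\in\cM$ and $\lambda\in\Lambda$,
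\[
v_\lambda yv_\lambda^*=\alpha_\lambda(y),\qquad
\sum_j\sigma_j\sigma_j^*=1,\qquad
\sigma_jy=\alpha_\two(y)\sigma_j,\qquad
\sigma_jv_\lambda=v_{\two\lambda\two^{-1}}\sigma_j .
\]
\end{lemma}

\begin{proof}
Let $\Lambda'\subset L$ be generated by $\Lambda$ and $\two$. Form the countable group $\Gamma=\Z[\frac12]\rtimes\Lambda'$, in which $l\in\Lambda'$ acts on $\Z[\frac12]$ by $\chi(l)^{-1}$. Let $(c,l)\in\Gamma$ act on $\cM$ by $\alpha_l$, and on $\R$ by $x\mapsto c+\chi(l)^{-1}x$. By \eqref{scaling}, the diagonal action on $\cM\bar\otimes L^\infty(\R)$ preserves $\tau\otimes\int$. This trace therefore extends to a faithful normal semifinite trace on the crossed product by $\Gamma$.

Let $u_\gamma$ be the canonical unitaries of the crossed product, and let $\cR$ be its corner defined by $\Pi=1\otimes1_{[0,1)}$. Include $\cM$ by $y\mapsto y\otimes1_{[0,1)}$, and put
\[
v_\lambda=u_{(0,\lambda)}\Pi,\qquad\sigma_j=u_{(2^{-q}j,\two)}\Pi .
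\]
Then $\sigma_j^*\sigma_j=\Pi$, while $\sigma_j\sigma_j^*$ is the indicator function of $[2^{-q}j,2^{-q}(j+1))$. The remaining relations follow from covariance and the fact that $\Lambda$ acts trivially on $\R$.
\end{proof}

\subsection{The spectral triple of a branched cycle}

Put $H=\cL^2(\cR,\tau)$. Let $\cE\to X$ be the flat Hilbert bundle obtained from $E\times H$ by the identifications $(x,\xi)\sim(\lambda x,v_\lambda\xi)$. The algebra $\cR$ acts on it from the right, and $\cA$ acts from the left by $a[x,\xi]=[x,\hat a(x)\xi]$. By Lemma \ref{cuntz}, the formula
\begin{equation}\label{glue}
\big([x,\xi_j]\big)_j\mapsto\Big[\two x,\sum_j\sigma_j\xi_j\Big]
\end{equation}
defines a flat unitary isomorphism $\cE^{\oplus2^q}\to\mu^*\cE$ which intertwines both actions.

Fix a branched $m$-cycle $\Sigma$, with spinor bundle $\Sp$, and put
\[
\cH=L^2(\Sigma;\Sp\otimes f^*\cE).
\]
This space is graded when $m$ is even. Let $\cN$ be the commutant of the right action of $\cR$. A measurable trivialisation identifies $\cN$ with $\mathcal B(L^2(\Sigma;\Sp))\bar\otimes\cR$, and we give it the trace $\Tr_\tau=\Tr\otimes\tau$. This is the canonical trace on the commutant of a Hilbert $\cR$-module. In particular, it is cyclic for $\cR$-linear maps between different modules.

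Let $C=(-1,1)\times\Sigma_0$. Apply \eqref{glue} over the $2^q$ collars of the second kind in Definition \ref{branched}. This identifies the sections supported in the union of all the collars with
\[
L^2(C;\Sp\otimes(\mu f_0)^*\cE),
\]
unitarily and as bimodules. Call a section \emph{smooth} if it is smooth both on the interior $\Sigma^\circ$ and on $C$. Since \eqref{glue} is flat, the Dirac operators of $\Sigma^\circ$ and $C$, twisted by these flat bundles, agree where both are defined. Together they define an operator $\cD$ on smooth sections.

We study $\cD$ by comparing it with an untwisted operator. The double $Y$ of $\Sigma$ is a closed spin manifold containing copies of $\Sigma^\circ$ and $C$. Let $D_Y$ be its Dirac operator, and let $D_0=D_Y\otimes1$ act on $\cH_0=L^2(Y;\Sp)\otimes H$.

Choose finitely many coordinate balls $O_i$, each lying in $\Sigma^\circ$ or in $C$, and nonnegative functions $\rho_i\in C_c^\infty(O_i)$ with $\sum_i\rho_i=1$ on $\Sigma$. Here functions on $C$ are pulled back to all the collars. On $O_i$, choose a lift $\tilde f_i:O_i\to E$ of $f$ or $\mu f_0$ respectively. The lift trivialises the flat bundle, and so gives an $\cR$-linear partial isometry $J_i:\cH_0\to\cH$ with initial space $L^2(O_i;\Sp)\otimes H$. Put $a^i=\hat a\circ\tilde f_i$. For $\rho\in C_c^\infty(O_i)$ we have, on smooth sections,
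\begin{equation}\label{local}
\cD J_i\rho=J_iD_0\rho,\qquad aJ_i=J_ia^i,\qquad\sum_iJ_i\rho_iJ_i^*=1 .
\end{equation}

\begin{lemma}\label{sobolev}
The operator $\cD$ is essentially self-adjoint, and its closure is affiliated to $\cN$. For real $\rho\in C_c^\infty(O_i)$ and $x\in\R$, the operator $\br\cD^xJ_i\rho\br{D_0}^{-x}$ is bounded.
\end{lemma}

\begin{proof}
Symmetry follows from \eqref{local} by integrating by parts in each $O_i$. Let $\xi\in\dom\cD^*$. Taking adjoints in \eqref{local} shows that $\rho J_i^*\xi\in\dom D_0$, with
\begin{equation}\label{adjoint}
D_0\rho J_i^*\xi=\rho J_i^*\cD^*\xi+[D_0,\rho]J_i^*\xi .
\end{equation}
Also by \eqref{local}, $J_i\rho$ maps $\dom D_0$ into the domain of the closure of $\cD$. Choose $\rho_i'\in C_c^\infty(O_i)$ equal to 1 near the support of $\rho_i$. Then $\xi=\sum_i(J_i\rho_i')(\rho_iJ_i^*\xi)$ lies in the domain of the closure, which is therefore self-adjoint. It commutes with the right action of $\cR$, so it is affiliated to $\cN$.

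For integers $j\geq0$, the domain of $D_0^j$ is the $H$-valued Sobolev space of order $j$. By \eqref{local}, $J_i\rho$ maps it boundedly to $\dom\cD^j$. By \eqref{adjoint} and induction on $j$, the operator $\rho J_i^*$ maps $\dom\cD^j$ boundedly to $\dom D_0^j$. The last assertion follows by duality and interpolation.
\end{proof}

\subsection{The index theorem}

\begin{thm}\label{main}
Let $(M,\cF)$ be a transversely oriented foliated manifold of codimension $q\geq1$. Let $\varpi$ be a residual cocycle of degree $2q+\ell$, and put $p=q+\frac12q(q+1)-\ell$. Then there is a semifinite spectral triple over $\cA=\Gamma_c^\infty(Q\rtimes\cG;\Omega^{\frac12})$, of the parity of $p$, which is smoothly summable with isolated spectral dimension $p$, and whose residue cocycle is
\[
\phi_p=i^q\kappa_p\,\psi_\varpi,\qquad\phi_j=0\quad(j\neq p).
\]
The representation of $\cA$ extends to $C_0(Q)\rtimes_r\cG$. In particular, in every codimension the Godbillon-Vey cocycle is, up to a constant, the Chern character of a semifinite spectral triple of spectral dimension $\frac12(q^2+3q-2)$.
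\end{thm}

The proof needs two more facts about the operator $\cD$ of a branched $m$-cycle. By a \emph{local operator of order $k$} on $O_i$ we mean a differential operator $T$ of order at most $k$ with coefficients in $C_c^\infty(O_i;\End\Sp\otimes\cI)$. Applying $\tau$ to the coefficients gives an ordinary differential operator $\tau(T)$ on $Y$.

\begin{lemma}\label{summable}
Let $T$ be a local operator of order $k$ on $O_i$. If $x,y\in\R$ and $x+y>m+k$, then
\[
\br{D_0}^{-x}T\br{D_0}^{-y}\qquad\text{and}\qquad\br\cD^{-x}J_iTJ_i^*\br\cD^{-y}
\]
are $\Tr_\tau$-trace class.
\end{lemma}

\begin{proof}
Choose $\rho\in C_c^\infty(O_i)$ equal to 1 near the support of $T$. Expand the coefficients of $T$ in Fourier series on a cube containing the coordinate ball, and multiply by $\rho$. This writes $T=\sum_\nu T_\nu\otimes y_\nu$. Here the $T_\nu$ are ordinary differential operators of order at most $k$, with coefficients growing polynomially in $\nu$ in each $C^j$-norm, and $\|y_\nu\|_\cI$ decreases rapidly.

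The operator $\br{D_Y}^{-x}T_\nu\br{D_Y}^{-y}$ has order less than $-m$. It is therefore trace class, with trace norm growing polynomially in $\nu$. Summing over $\nu$ proves the first assertion. The second follows from $J_iTJ_i^*=(J_i\rho)T(\rho J_i^*)$ and Lemma \ref{sobolev}.
\end{proof}

\begin{lemma}\label{locality}
For a local operator $T$ on $O_i$, the function
\[
\Tr_\tau\big(J_iTJ_i^*\br\cD^{-s}\big)-\Tr\big(\tau(T)\br{D_Y}^{-s}\big)
\]
extends to an entire function of $s$ which vanishes at $s=0$.
\end{lemma}

\begin{proof}
The expansion in the previous proof shows that the second term equals $\Tr_\tau(T\br{D_0}^{-s})$. We compare this with the first term by the finite propagation method of \cite{CGT}.

Take $\rho$ as before. There is $\epsilon>0$ such that, for all smooth $\xi$ and $|t|\le\epsilon$, the section $\exp(itD_0)\rho\xi$ is supported in a fixed compact subset of $O_i$. By \eqref{local}, its image under $J_i$ solves the equation $\dot\eta=i\cD\eta$. Since $\cD$ is self-adjoint, solutions are unique, and so
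\begin{equation}\label{wave}
\exp(it\cD)J_i\rho=J_i\exp(itD_0)\rho,\qquad|t|\leq\epsilon .
\end{equation}

Multiply the Fourier transform of $(1+x^2)^{-s/2}$ by a cutoff supported in $(-\epsilon,\epsilon)$ and equal to 1 near 0. This gives a decomposition $(1+x^2)^{-s/2}=g_s(x)+r_s(x)$, where the Fourier transform of $g_s$ is supported in $(-\epsilon,\epsilon)$. The Fourier transform of a symbol is smooth away from 0, with rapidly decreasing derivatives. Hence $s\mapsto r_s$ is an entire family of Schwartz functions. Moreover $r_0=0$, because the Fourier transform of 1 is supported at 0.

For $\operatorname{Re}s$ large, \eqref{wave} and cyclicity give
\[
\Tr_\tau\big(J_iTJ_i^*g_s(\cD)\big)=\Tr_\tau\big(TJ_i^*g_s(\cD)J_i\rho\big)=\Tr_\tau\big(Tg_s(D_0)\big).
\]
The difference in the statement is therefore $\Tr_\tau(J_iTJ_i^*r_s(\cD))-\Tr_\tau(Tr_s(D_0))$. By Lemma \ref{summable} both terms are entire, and both vanish at $s=0$.
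\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First consider a single branched cycle, of dimension $m\le p$ with $m\equiv p\pmod 2$. By \eqref{local}, the operators $a$ and $[\cD,a]$ have the form $\sum_iJ_iT_iJ_i^*$ with $T_i$ local of order 0. In particular they are bounded. Since $D_0^2$ has scalar principal symbol, $a^{(k)}$ and $[\cD,a]^{(k)}$ have the same form with $T_i$ of order $k$.

Lemma \ref{summable} now shows that, for $s>m$, the operator $a\br\cD^{-s}$ is trace class and \eqref{criterion} holds. Approximating $(1+x^2)^{-1/2}$ uniformly by compactly supported functions shows that $a\br\cD^{-1}$ is $\Tr_\tau$-compact. Thus $(\cA,\cH,\cD)$ is a semifinite spectral triple.

Suppose that $m\geq1$ and $\tau(a^*a)>0$. By Lemma \ref{locality} and Weyl's law, $\Tr_\tau(a^*a\br\cD^{-s})$ has a pole at $s=m$. Its residue is a positive multiple of $\sum_i\int_{O_i}\rho_i\,\tau((a^i)^*a^i)>0$. So the spectral dimension is exactly $m$.

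Next, with $\rho_i'$ as in the proof of Lemma \ref{sobolev}, we have
\[
\varepsilon a_0[\cD,a_1]^{(k_1)}\cdots[\cD,a_j]^{(k_j)}
=\sum_iJ_i\,\varepsilon\rho_ia_0^i\,[D_0,\rho_i'a_1^i]^{(k_1)}\cdots[D_0,\rho_i'a_j^i]^{(k_j)}J_i^* .
\]
The operator $T_i$ between $J_i$ and $J_i^*$ is local of order $|k|$. By Lemma \ref{locality}, the functions \eqref{zeta} are meromorphic. The same lemma shows that every residue entering the residue cocycle, including the one defining $\phi_0$, may be computed on $Y$ from the operators $\tau(T_i)$. Terms with $|k|+j>m$ contribute nothing, since by Lemma \ref{summable} the corresponding $\zeta_k$ are holomorphic near 0.

The residues on $Y$ depend continuously on the coefficients of $\tau(T_i)$ in the $C^\infty$ topology. They are therefore continuous multilinear functionals of the $\cI$-valued functions $\rho_ia_0^i,\rho_i'a_1^i,\dots,\rho_i'a_j^i$. On elementary tensors $f_0\otimes y_0,\dots,f_j\otimes y_j$ they give the scalar residues multiplied by $\tau(y_0\cdots y_j)$. Expanding in Fourier series and applying Theorem \ref{dirac}, we find
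\[
\phi_j(a_0,\dots,a_j)=\kappa_j\sum_i\int_{O_i}\rho_i\,\hat A(Y)\wedge\tau(a_0^i\,da_1^i\cdots da_j^i).
\]
On $C$ and on the collars, the form multiplying $\rho_i$ is pulled back from $\Sigma_0$, so its part of degree $m$ vanishes. The partition of unity therefore sums to give
\begin{equation}\label{onecycle}
\phi_j(a_0,\dots,a_j)=\kappa_j\,z_\Sigma\big(\tau(\hat a_0\,d\hat a_1\cdots d\hat a_j)\big).
\end{equation}

Now let $z$ be the algebraic $p$-cycle of Proposition \ref{algebraic}, and write $z=\sum_ac_az_{\Sigma_a}$ as in Proposition \ref{geometric}. We may assume that some $\Sigma_a$ has dimension $p$, by adding a cycle and its opposite if necessary. Take the direct sum of the spectral triples of the $\Sigma_a$, relative to $\bigoplus_a\cN_a$ with the trace $\bigoplus_ac_a\Tr_\tau$.

All the summands have the parity of $p$. The sum has spectral dimension $p\geq1$, satisfies \eqref{criterion}, and has meromorphic zeta functions. By \eqref{onecycle}, its residue cocycle is $\kappa_jz(\tau(\hat a_0\,d\hat a_1\cdots d\hat a_j))$. This vanishes for $j\ne p$, and equals $\kappa_p\psi_z=i^q\kappa_p\psi_\varpi$ for $j=p$.

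Finally, each $\hat a(x)$ has the same norm as $a$ has in $\cM$, and this is at most the reduced norm of $a$. So the representation extends to $C_0(Q)\rtimes_r\cG$.
\end{proof}

\section{Relation with the Connes-Moscovici characteristic map}

It remains to justify calling $\psi_\varpi$ the cyclic cocycle of $\varpi$. We do so by evaluating the characteristic map on residual cocycles.

\subsection{The characteristic map}

Let $T$ be a complete transversal, with a torsion-free connection $\nabla^T$, and put $\cA_T=C_c^\infty(Q|_T\rtimes\cG_T^T)$. This algebra is spanned by elements $fU_\gamma^*$, where $\gamma$ is a local holonomy diffeomorphism and $U_\gamma^*fU_\gamma=\gamma^*f$. The characteristic map of \cite{CM98} is a composite of two maps.

We take the first map in the form given in \cite[Sections 1.2 and 1.3]{Mos}. Evaluate $\varpi$ on the connection $\sum_it_i\gamma_i^*\nabla^T$, where $(t_0,\dots,t_j)$ ranges over the standard $j$-simplex, and integrate over the simplex. This gives a form $\lambda_\varpi(\gamma_0,\dots,\gamma_j)$ on $Q|_T$, and these forms make up a cocycle in Bott's equivariant complex.

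The second is Connes' map $\Phi$ \cite[III.2.$\delta$]{NCG}. Adjoin to the compactly supported forms on $Q|_T$ anticommuting symbols $\delta_\gamma$, with $\delta_1=0$ and $\gamma^*\delta_{\gamma'}=\delta_{\gamma'\gamma}-\delta_\gamma$. Form the crossed product, and put $d'(fU_\gamma^*)=(df-f\delta_\gamma)U_\gamma^*$. A component $\lambda$ of a Bott cochain defines a functional $\tilde\lambda$, supported on the units, by
\[
\tilde\lambda(\eta\,\delta_{\gamma_1}\cdots\delta_{\gamma_j})=\int_{Q|_T}\lambda(1,\gamma_1,\dots,\gamma_j)\wedge\eta .
\]
Put $p=j+\deg\eta$. Up to a nonzero constant depending only on the degrees, $\Phi(\lambda)$ is
\begin{equation}\label{Phi}
(a_0,\dots,a_p)\mapsto\sum_{k=0}^p(-1)^{k(p-k)}\tilde\lambda(d'a_{k+1}\cdots d'a_p\;a_0\;d'a_1\cdots d'a_k).
\end{equation}

\subsection{The case of a residual class}

Choose $T$ to have a neighbourhood $O\cong B\times T$ in $M$, foliated by copies of a ball $B$, as in \cite{HS}. Then $\cG|_O\cong B\times B\times\cG_T^T$. A rank one projection $\pi$ with kernel in $C_c^\infty(B\times B)$ gives the usual Morita embedding
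\[
\iota:\cA_T\to\cA,\qquad\iota(a)=\pi\otimes a .
\]
Formula \eqref{psi} and the proof that it is a cyclic cocycle apply unchanged to $\cG_T^T$. We write $\psi^T_\varpi$ for the resulting cocycle on $\cA_T$.

\begin{thm}
For every residual cocycle $\varpi$ we have $\Phi(\lambda_\varpi)=c\,\psi_\varpi^T$, where $c\neq0$ depends only on $q$ and $p$. For any Bott connection on $M$, the cocycles $\iota^*\psi_\varpi$ and $\psi^T_\varpi$ have the same class in periodic cyclic cohomology.
\end{thm}

\begin{proof}
Take $\varpi=P(R)\wedge h(\vartheta_s)$ and $\gamma_0=1$, and put $b_\gamma=\gamma^*\nabla^T-\nabla^T$. This is the value of $b$ on the support of $U_\gamma^*$. The curvature of $\sum_it_i\gamma_i^*\nabla^T$ is
\[
\sum_{i\geq1}dt_i\wedge b_{\gamma_i}+R',
\]
where $R'$ has degree 2 in the directions of $T$. Since $\dim T=q=\deg P$, the term $R'$ contributes nothing to $P(R)$. So $P(R)$ has degree $q$ in the $dt_i$ and top degree along $T$.

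The connection form contains no $dt_i$, and only its vertical part survives multiplication by $P(R)$. That part is the Maurer-Cartan form. Hence $\lambda_\varpi$ has just one component, namely
\begin{equation}\label{lambda}
\lambda_\varpi(1,\gamma_1,\dots,\gamma_q)=\pm P(b_{\gamma_1}\wedge\dots\wedge b_{\gamma_q})\wedge h .
\end{equation}
Here the factor $q!$ from expanding $P$ cancels the volume of the simplex, and the sign depends only on the degrees.

Restrict forms to the fibres of $Q|_T$, and send $\delta_\gamma$ to $-b_\gamma$. Since $\gamma^*b_{\gamma'}=b_{\gamma'\gamma}-b_\gamma$, this defines a homomorphism from Connes' crossed product to the graded algebra of Section 3.1. It sends $d'a$ to $\bd a$. By \eqref{lambda}, $\tilde\lambda_\varpi$ is up to sign the pullback of the functional $\omega\mapsto\int P(\omega|_Q)\wedge h$. This functional is a graded trace, because $P$ and $h$ are invariant. All $p+1$ terms of \eqref{Phi} are therefore equal, and the first assertion follows.

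For the second assertion, let $\nabla_0$ be the restriction to $O$ of the given Bott connection, and let $\nabla_1$ be the pullback of $\nabla^T$ to $O$. Denote the corresponding cocycles on the algebra $\cA_O$ of $\cG|_O$ by $\psi^0$ and $\psi^1$. Then $\iota^*\psi^0=\iota^*\psi_\varpi$. For $\nabla_1$ we have $\bd(\pi\otimes a)=\pi\otimes\bd a$, so $\iota^*\psi^1=\psi^T_\varpi$.

Now apply \eqref{psi} to the product of $\cG|_O$ with the pair groupoid of $\{0,1\}$, using $\nabla_0$ on one copy of $O$ and $\nabla_1$ on the other. We obtain a cyclic cocycle on $M_2(\cA_O)$ whose restrictions to the two diagonal corners are $\psi^0$ and $\psi^1$. The two corner embeddings are smoothly homotopic by a rotation. Hence $\psi^0$ and $\psi^1$ have the same periodic class.
\end{proof}

\section{Concluding remarks}

The cocycle $\psi_\varpi$ depends only on a Bott connection. The spectral triple depends also on a lattice and on branched cycles, which we obtained from an existence argument. These choices involve only $q$ and $\varpi$, so one choice serves for all foliations of codimension $q$. For the Godbillon-Vey class in codimension 1, the manifold $X_0$ is a circle and one can take $\Sigma=X_0$. We do not know whether the spectral dimension $p$ is the smallest possible.

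The residual hypothesis is used in \eqref{lambda}. There the polynomial $P$ exhausts the transverse directions, so no horizontal derivatives of the $a_i$ appear. For a non-residual class, such as $h_3c_2$ in codimension 3, the characteristic map also involves the horizontal vector fields of \cite{CM98}. These do not act by derivations, so they cannot be included in the group $L$. Whether such classes are Chern characters of semifinite spectral triples is not settled here.

\end{document}
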